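# On Efficient Adjustment after Causal Search

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider confidence intervals for a total causal effect in a Gaussian causal linear model whose graph must be learned from the same data. Existing high-dimensional guarantees rest on recovering the graph. For typical edge weights this is impossible once the number $p$ of variables is much larger than $\sqrt n$, where $n$ is the sample size. We show that recovery is not needed, and give three results. First, the efficiency bound of an analyst who knows the entire graph can be approached from the local structure around treatment and outcome, by adjusting for residuals instead of variables. Second, a local search followed by this adjustment yields uniformly valid confidence intervals for all possible effects whenever $\log p=o(n)$. Their length is asymptotically that of the efficient oracle, and hence at most that obtained with the optimal adjustment set. Third, these guarantees hold for all edge weights outside a set of vanishing probability, and the bound on this probability does not depend on $p$. Nothing is assumed about the graph far from treatment and outcome, where it may be dense and contain hidden variables. The condition $\log p=o(n)$ is sharp.

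## 1. Introduction

Given a causal directed acyclic graph (DAG), the total effect of a treatment $X$ on an outcome $Y$ can be estimated by covariate adjustment. The best adjustment set is the $\mathbf O$-set (Henckel et al., 2022; Rotnitzky and Smucler, 2020), and recursive least squares can do better still (Guo and Perković, 2022). In practice the graph is often learned from the data. The IDA algorithm (Maathuis et al., 2009) then returns one estimate for each possible parent set of $X$. Witte et al. (2020) brought the $\mathbf O$-set into IDA and recorded three difficulties. Their algorithm cannot be made fully local, much of its advantage disappeared in simulations with estimated graphs, and no valid standard errors were available after the search.

The theory of IDA relies on strong faithfulness, a lower bound on the non-zero partial correlations under which the whole graph can be recovered up to equivalence (Kalisch and Bühlmann, 2007). In large graphs this condition fails for most edge weights (Uhler et al., 2013; Lin et al., 2014). It cannot simply be dropped, since faithfulness alone admits no uniformly consistent procedure (Robins et al., 2003). Several responses exist.

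- Gradu et al. (2022) obtain valid intervals for the functional that the selected graph prescribes, which need not be the causal effect.
- Chang et al. (2024) repeat a perturbed search. Their guarantee rests on one of the runs being correct.
- Strieder and Drton (2023) assume equal error variances.
- Spirtes and Zhang (2014) obtain uniform consistency under a weaker condition, with a procedure that may abstain.
- Local searches (Wang et al., 2014; Gupta et al., 2023) avoid learning the whole graph, and recent versions target the $\mathbf O$-set (Schubert et al., 2025; Ahn et al., 2026).

To our knowledge, none of these gives intervals that are both valid and efficient when the graph cannot be recovered.

In this paper we construct such intervals. After fixing the benchmark (Section 2), we show that it can be approached locally (Section 3). This is the main step. Efficiency gains come from missing paths, and the absence of a path is a global property: a parent of $Y$ may or may not descend from $X$ along a long path that is too weak to detect. We then combine the resulting estimator with a local search, prove that the combination works for almost all edge weights, and show what cannot be improved (Section 4). The main result is Theorem 9.

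## 2. Efficient Estimation for Known Causal Structure

We state the setting here. Further terminology and the cited results that we use are in Appendix A.

**Causal linear models.** Let $\mathcal D$ be a DAG with node set $\mathbf V$, and let
$$V=\sum_{W\in\mathrm{pa}(V)}\lambda_{vw}W+\epsilon_v,\qquad V\in\mathbf V,$$
with independent errors $\epsilon_v\sim N(0,\sigma_v^2)$, $\sigma_v^2>0$. The covariance matrix is $\Sigma$. The total effect $\tau_{vw}$ of $W$ on $V$ is the sum, over directed paths from $W$ to $V$, of the products of the edge weights, with $\tau_{vv}=1$. We observe $n$ independent copies of $p$ of the variables, including $X$ and $Y$. Their uncentred sample covariance matrix is $\hat\Sigma$.

**Possible effects.** Every DAG $\mathcal D'$ in the Markov equivalence class $[\mathcal D]$ represents the same $\Sigma$, with its own weights and its own effect $\tau_{yx}(\mathcal D')$. These are the possible effects. Each is the coefficient of $X$ in the regression of $Y$ on $X$ and $\mathrm{pa}(X,\mathcal D')$. We write $\mathbb P=\{\mathrm{pa}(X,\mathcal D'):\mathcal D'\in[\mathcal D]\}$.

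**Influence functions.** For a smooth function $F$ of the covariance matrix with symmetric gradient $\nabla F$, the estimator $F(\hat\Sigma)$ has influence function $\psi_F=\mathbf V^\top\nabla F\,\mathbf V-\mathrm{tr}(\nabla F\,\Sigma)$. Its asymptotic variance is $\|\psi_F\|^2=2\,\mathrm{tr}\{(\nabla F\,\Sigma)^2\}$. Here $\|\cdot\|$ is the $L^2$ norm for random variables, the Euclidean norm for vectors and the operator norm for matrices.

**The efficiency bound.** Let $\Pi_{\mathbf S}$ denote orthogonal projection on the linear span of the variables $\mathbf S$. Put $U=\epsilon_x/\sigma_x^2$ and $\pi_v=\Pi_{\mathrm{pa}(V)}U$, so that $\pi_x=0$. Define
$$\psi^*=\sum_{V}\tau_{yv}\,\epsilon_v\,\pi_v,\qquad \mathcal V^*=\|\psi^*\|^2=\sum_V\tau_{yv}^2\,\sigma_v^2\,\|\pi_v\|^2 .$$
This is the Cramér–Rao bound for $\tau_{yx}$ when $\mathcal D$ is known and all variables are observed. We use the following standard fact (compare Guo and Perković, 2022).

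**Proposition 1.** *If $F$ is smooth and $F(\Sigma)=\tau_{yx}$ for all edge weights on $\mathcal D$, then $\|\psi_F\|^2=\mathcal V^*+\|\psi_F-\psi^*\|^2$. In particular, $\mathcal V^*$ is at most the asymptotic variance of least squares with any valid adjustment set, including the $\mathbf O$-set.*

## 3. Efficiency via Local Residuals

A variable can be used for adjustment only if it is not forbidden, which depends on distant parts of the graph. Its error term is uncorrelated with $\epsilon_x$ whatever happens elsewhere. We therefore subtract error terms from the outcome. Since the local structure need not determine all edge directions, we use residuals that are safe under every direction that remains possible.

Let $d(V)$ be the distance from $V$ to $\{X,Y\}$ in the skeleton of $\mathcal D$. Let $\mathbf B_r=\{V:d(V)\le r\}$, and let $\mathcal D_r$ be the subgraph induced on $\mathbf B_r$. Throughout, $r\ge8$.

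**Definition 2 (Regular model).** *The model is $(r,\Delta,\kappa)$-regular if every node of $\mathbf B_{r+2}$ is observed and has at most $\Delta$ neighbours, and the principal submatrices of $\Sigma$ and $\Sigma^{-1}$ indexed by $\mathbf B_{r+2}$ have norm at most $\kappa$.*

Regularity is the same for all members of $[\mathcal D]$. Suppose, for example, that all variables are observed, degrees are at most $\Delta$, weights lie in $[-b,b]$, and error variances lie in a fixed compact subset of $(0,\infty)$. If $\Delta b<1$, or if directed paths have bounded length, then the model is regular for all $r$, with $\kappa$ independent of $r$ and $p$.

Let $\mathbb P_r$ be the set of parent sets of $X$ in the DAGs that are Markov equivalent to $\mathcal D_r$. Induced subgraphs of equivalent DAGs are equivalent, so $\mathbb P_r\supseteq\mathbb P_{r+1}\supseteq\mathbb P$. Equality holds once $\mathbf B_r$ contains the structure that orients the edges at $X$.

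For $\mathbf P\in\mathbb P_r$, let $\mathcal G_{\mathbf P}$ be the partially directed graph representing the DAGs that are equivalent to $\mathcal D_r$ and in which $X$ has parents $\mathbf P$. It is obtained from the skeleton and v-structures of $\mathcal D_r$ by orienting the edges at $X$ and applying Meek's rules.

**Definition 3 (Residual adjustment).** *Let $\mathbf I=\mathbf B_{r-2}\setminus\{X\}$. For $V\in\mathbf I$, let $\mathbf N(V)$ consist of the parents and siblings of $V$ in $\mathcal G_{\mathbf P}$, and put $R_v=V-\Pi_{\mathbf N(V)}V$. For $c\in\mathbb R^{\mathbf I}$, let $F_c(\Sigma)$ be the coefficient of $X$ in the regression of*
$$Y-\sum_{V\in\mathbf I}c_vR_v$$
*on $X$ and $\mathbf P$. Write $\psi_c$ for its influence function, and $\mathcal V_c(\Sigma)=\|\psi_c\|^2$.*

Both $F_c$ and $\mathcal V_c$ depend only on the covariances within $\mathbf B_r$, and $\mathcal V_c$ is a convex quadratic function of $c$. The choice $c=0$ gives the estimator used by local IDA.

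**Proposition 4.** *If $\mathbf P=\mathrm{pa}(X,\mathcal D)$, then $F_c(\Sigma)=\tau_{yx}$ for every $c$ and all edge weights.*

There is thus no truncation bias, however many paths leave $\mathbf B_r$ and return to it. The next proposition shows that little efficiency is lost either.

**Proposition 5.** *If the model is $(r,\Delta,\kappa)$-regular and $\mathbf P=\mathrm{pa}(X,\mathcal D)$, then*
$$\min_c\Big\{\mathcal V_c(\Sigma)+\frac{\|c\|^2}{r}\Big\}\le\mathcal V^*+\frac{C}{\sqrt r},$$
*where $C$ depends only on $\Delta$ and $\kappa$.*

For illustration, take $Z\to X\to Y\leftarrow W$ with all weights and error variances equal to one, and $\mathbf P=\{Z\}$. Adjusting for $\mathbf P$ gives variance $2$, and adjusting for the $\mathbf O$-set $\{W\}$ gives $1/2$. Residual adjustment with $c_w=c_y=1$ also gives $1/2$. Now let $W$ be the end of a long chain. If the chain starts at $X$, then $W$ is forbidden, and otherwise it belongs to the $\mathbf O$-set. Residual adjustment is valid in both cases and does not have to decide between them.

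Using moment conditions to reduce variance is the idea of the generalised method of moments (Hansen, 1982), and residuals have served as auxiliary variables for identification (Chen et al., 2016). What is new here is that conditions which can be certified locally suffice to approach the global bound.

## 4. Confidence Intervals after Causal Search

### 4.1 Residual IDA

Let $\rho(V,W\mid\mathbf S)$ denote a partial correlation, put $I(V,W\mid\mathbf S)=-\log\{1-\rho(V,W\mid\mathbf S)^2\}$, and let $\hat I$ be the sample version. Set
$$\delta=\sqrt{\log(np)/n},\qquad t=\delta^{1/2},\qquad k=\lceil1/t\rceil .$$

---

**Algorithm 1** Residual IDA.

*Input:* the data, nodes $X$ and $Y$, a radius $r$ and a level $\alpha$.

1. Starting from $X$ and $Y$, apply steps 2 and 3 to every node $V$ within distance $r$ in the skeleton found so far.
2. Start with $\mathbf S=\emptyset$. Add to $\mathbf S$ a variable $W\ne V$ maximising $\hat I(V,W\mid\mathbf S)$, and repeat until $\mathbf S$ has $k$ elements or no variable is left. Set $\mathbf M(V)=\{W\in\mathbf S:\hat I(V,W\mid\mathbf S\setminus\{W\})>t\}$.
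3. Declare $W\in\mathbf M(V)$ adjacent to $V$ if $\hat I(V,W\mid\mathbf S)>t$ for all $\mathbf S\subseteq\mathbf M(V)\setminus\{W\}$.
4. For each triple $V-Z-W$ of processed nodes with $V$ and $W$ non-adjacent, mark $V\to Z\leftarrow W$ if $\hat I(V,W\mid\mathbf S)>t$ for all $\mathbf S\subseteq\mathbf M(V)\setminus\{W\}$ that contain $Z$.
5. For each parent set $\mathbf P$ of $X$ that is compatible with this skeleton and these v-structures, compute
$$\hat c=\arg\min_c\{\mathcal V_c(\hat\Sigma)+\|c\|^2/r\},\qquad\hat\tau_{\mathbf P}=F_{\hat c}(\hat\Sigma),\qquad\hat{\mathcal V}_{\mathbf P}=\mathcal V_{\hat c}(\hat\Sigma)+1/r .$$

*Output:* the intervals $J_{\mathbf P}=\hat\tau_{\mathbf P}\pm z_{1-\alpha/2}(\hat{\mathcal V}_{\mathbf P}/n)^{1/2}$, or the real line if no DAG is compatible.

---

Steps 2 to 4 are a variant of the grow–shrink search of Margaritis and Thrun (1999), and our analysis of step 2 follows the usual argument for forward regression (e.g. Das and Kempe, 2011). The algorithm does not need to know $\Delta$ or $\kappa$. Its success depends on one number, defined through the Markov blankets $\mathrm{mb}(V)$.

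**Definition 6 (Local margin).** *The margin $\gamma_r$ is the minimum of $|\rho(V,W\mid\mathbf S)|$ over all $V\in\mathbf B_r$, $W\in\mathrm{mb}(V)$ and $\mathbf S\subseteq\mathrm{mb}(V)\setminus\{W\}$ such that $V$ and $W$ are adjacent or have a common child in $\mathbf S$. An empty minimum is $1$.*

The margin involves only paths with one or two edges. Dependence along longer paths may be arbitrarily weak.

**Theorem 7.** *Fix $r,\Delta,\kappa,\alpha$, and let $n\to\infty$ with $\log p=o(n)$. The following statements hold uniformly over all $(r,\Delta,\kappa)$-regular models with $\gamma_r\ge\delta^{1/8}$ and all $\mathcal D'\in[\mathcal D]$. Here $\mathbf P=\mathrm{pa}(X,\mathcal D')$, the quantities $\tau_{yx},\psi^*,\mathcal V^*$ refer to $\mathcal D'$, and $C$ depends only on $\Delta$ and $\kappa$.*

*(a) With probability tending to one, Algorithm 1 uses $O(kp)$ regressions and returns one interval for each member of $\mathbb P_r$.*

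*(b) $\Pr(\tau_{yx}\in J_{\mathbf P})\ge1-\alpha-o(1)$.*

*(c) With probability tending to one, $\mathcal V^*\le\hat{\mathcal V}_{\mathbf P}\le\mathcal V^*+Cr^{-1/2}$. Moreover,*
$$\sqrt n(\hat\tau_{\mathbf P}-\tau_{yx})=\frac1{\sqrt n}\sum_{i=1}^n\psi_i^*+\xi_n+o_P(1),\qquad \mathrm E\,\xi_n^2\le Cr^{-1/2}.$$

In particular, the union of the intervals covers the true effect with probability at least $1-\alpha-o(1)$.

### 4.2 Almost All Edge Weights

The classical argument for faithfulness is that it fails only on a null set of weights (Meek, 1995). We need a quantitative version that does not deteriorate with the size of the graph. Call the weights *$(b,L)$-random* if they are independent and each has a density that is bounded by $L$ and supported in $[-b,b]$, where $b\ge1$. The densities are unknown and may differ between edges. This includes an arbitrary bounded weight matrix perturbed by a little uniform noise, as in smoothed analysis (Spielman and Teng, 2004).

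**Proposition 8.** *For every DAG, all error variances, $(b,L)$-random weights and $\gamma>0$,*
$$\Pr\big(\text{the model is }(r,\Delta,\kappa)\text{-regular and }\gamma_r<\gamma\big)\le C\,(2bL)^{3\Delta}\,|\mathbf B_r|\,\gamma^{1/(6\Delta^3)},$$
*where $C$ depends only on $\Delta$ and $\kappa$.*

Uhler et al. (2013) also study volumes of sets on which partial correlations are small. The point here is that the bound involves nothing outside $\mathbf B_{r+2}$, although the partial correlations may depend on all the weights. We can now state the main result.

**Theorem 9.** *Fix $\Delta,\kappa,b,L,\alpha$ and a sequence $p=p_n$ with $\log p=o(n)$. There are $r_n\to\infty$ and $\eta_n\to0$ with the following property. For every DAG with $p$ observed nodes, all error variances and $(b,L)$-random weights, there is an exceptional set of weights of probability at most $\eta_n$. Uniformly over all $(r_n,\Delta,\kappa)$-regular models with weights outside this set, and over all $\mathcal D'\in[\mathcal D]$, Algorithm 1 with radius $r_n$ satisfies*
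$$\Pr(\tau_{yx}\in J_{\mathbf P})\ge1-\alpha-o(1),\qquad\hat{\mathcal V}_{\mathbf P}=\mathcal V^*+o_P(1),$$
$$\sqrt n(\hat\tau_{\mathbf P}-\tau_{yx})=\frac1{\sqrt n}\sum_{i=1}^n\psi_i^*+o_P(1),$$
*in the notation of Theorem 7.*

Thus each possible effect receives, to first order, the interval of an analyst who knows the DAG and observes all of its variables. By Proposition 1, this interval is no longer than the one based on the $\mathbf O$-set. This holds even if the $\mathbf O$-set has more than $n$ elements or contains hidden variables. If $\mathbb P_{r_n}=\mathbb P$, then with probability tending to one there are no further intervals.

### 4.3 Limits

The first part of the next proposition shows that Theorem 9 cannot be deduced from consistency of a causal search. The second shows that the dimension condition in Theorem 7 is sharp.

**Proposition 10.**

*(a) Split the $p$ nodes into pairs. Join each pair independently with probability $1/2$, by an edge with weight uniform on $[-1,1]$, and let all error variances be one. Any estimator finds the skeleton with probability at most $(1-1/(4\sqrt n))^{p/2}$.*

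*(b) Let $\log p\ge c_0n$ for some $c_0>0$. There are models $P_0,P_1,\dots,P_{p-2}$, with regularity constants and positive margins that do not depend on $n$ or $r$, and a constant $\tau_1\notin\{0,1\}$, with the following properties. The possible effects under $P_0$ are $0$ and $1$. Every confidence set that covers the true effect with probability at least $1-\alpha$ under each of $P_1,\dots,P_{p-2}$ contains $\tau_1$ with $P_0$-probability at least $1-\alpha-o(1)$.*

## 5. Conclusions

We showed that valid and efficient inference after causal search does not require the graph to be recovered. For almost all edge weights, a local search followed by residual adjustment matches the efficient oracle, with subexponentially many variables and a number of regressions that is linear in $p$. Although the $\mathbf O$-set is not a local object, its variance can be attained locally. For regular Gaussian linear models, this answers the question about standard errors raised by Witte et al. (2020).

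The result has limits. Some exceptional set of weights is unavoidable (Robins et al., 2003). If the edges at $X$ are oriented only by structure outside $\mathbf B_r$, the output contains additional intervals, so it remains valid but is not sharp. The guarantees are asymptotic, and we have made no attempt to optimise constants or tuning parameters.

Two extensions remain open: hidden confounding close to $X$ and $Y$, and non-parametric models. In both cases the main task is an analogue of Proposition 5.

## Appendix A. Terminology and Cited Results

**Graphs.** The Markov blanket $\mathrm{mb}(V)$ consists of the parents of $V$, its children and the other parents of its children. Given $\mathrm{mb}(V)$, the variable $V$ is independent of all others. Nodes joined by an undirected edge are *siblings*. A *component* of a partially directed graph is a connected component of its undirected part. Two DAGs are Markov equivalent if and only if they have the same skeleton and v-structures, and they then define the same Gaussian model. Parents, children and ancestors refer to $\mathcal D$ unless another graph is named.

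**The graph $\mathcal G_{\mathbf P}$.** This is the interventional essential graph for the targets $\{\emptyset,\{X\}\}$. By Hauser and Bühlmann (2012, Theorems 10 and 18), it has no partially directed cycle, no induced subgraph $Z\to V-W$, and no undirected edge at $X$. Consequently:

- **(G)** All edges within a component are undirected, all nodes of a component have the same parents in $\mathcal G_{\mathbf P}$, and $\{X\}$ is a component.

**Polynomials.** Let $f$ be a polynomial of degree at most $q$, let $K\subset\mathbb R^m$ be a convex body, and let $E\subseteq K$ have positive volume. Then (Brudnyi and Ganzburg, 1973)
$$\sup_K|f|\le\big(4m\,\mathrm{vol}(K)/\mathrm{vol}(E)\big)^q\sup_E|f|.\tag{1}$$

**Regularity.** Let $\mathbf A\subseteq\mathbf B_{r+2}$, and let $\mathbf S\subseteq\mathbf V$ be disjoint from $\mathbf A$. The conditional covariance matrix $\Sigma_{\mathbf{AA}\cdot\mathbf S}$ lies between $((\Sigma^{-1})_{\mathbf{AA}})^{-1}$ and $\Sigma_{\mathbf{AA}}$. Hence in a regular model:

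- **(R)** The eigenvalues of $\Sigma_{\mathbf{AA}\cdot\mathbf S}$ lie in $[1/\kappa,\kappa]$.

In particular, $\sigma_v^2\in[1/\kappa,\kappa]$ on $\mathbf B_{r+2}$, and every vector of regression coefficients among these variables has norm at most $\kappa$. For $V\in\mathbf B_r$ we have $\mathrm{mb}(V)\subseteq\mathbf B_{r+2}$ and $|\mathrm{mb}(V)|\le\Delta^2$.

**Orthogonality.** If each $A_v$ is a linear combination of proper ancestors of $V$, then
$$\Big\|\sum_V\epsilon_vA_v\Big\|^2=\sum_V\sigma_v^2\|A_v\|^2.\tag{2}$$
Indeed, in a cross term the error that comes later in a topological order is independent of the other factors.

## Appendix B. Proofs for Sections 2 and 3

**Proof of Proposition 1.** Let $\ell_v=(\tau_{wx})_{W\in\mathrm{pa}(V)}$, and let $\Sigma_v$ be the covariance matrix of $\mathrm{pa}(V)$. Since $\mathrm{Cov}(W,U)=\tau_{wx}$, the coefficient vector of $\pi_v$ is $\Sigma_v^{-1}\ell_v$.

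Move the weights into each $V$ in the direction $\sigma_v^2\tau_{yv}\Sigma_v^{-1}\ell_v$. The score of this path is $\psi^*$. As $\partial\tau_{yx}/\partial\lambda_{vw}=\tau_{yv}\tau_{wx}$, the derivative of $\tau_{yx}$ along the path is $\sum_V\sigma_v^2\tau_{yv}^2\,\ell_v^\top\Sigma_v^{-1}\ell_v=\mathcal V^*$. The derivative of $F$ is $\mathrm E(\psi_F\psi^*)$. The two are equal, and $\|\psi^*\|^2=\mathcal V^*$ by (2). ∎

For the rest of this appendix, $\mathbf P=\mathrm{pa}(X)$ and $\mathcal G=\mathcal G_{\mathbf P}$, so that $\mathcal D_r$ is one of the DAGs represented by $\mathcal G$. For $V\in\mathbf B_r$, let $\mathrm{pa}^\circ(V)$ and $\mathrm{ch}^\circ(V)$ be the parents and children of $V$ that are siblings of $V$ in $\mathcal G$.

**Lemma 11.** *For $V\in\mathbf I$, we have $\Pi_{\mathbf N(V)}U=\pi_v$ and*
$$k_vR_v=\frac{\epsilon_v}{\sigma_v^2}-\sum_{W\in\mathrm{ch}^\circ(V)}\lambda_{wv}\frac{\epsilon_w}{\sigma_w^2},\qquad\text{where }k_v=1/\mathrm{Var}(R_v).\tag{3}$$

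*Proof.* All nodes within distance two of $V$ lie in $\mathbf B_r$. In particular, $\mathbf N(V)=\mathrm{pa}(V)\cup\mathrm{ch}^\circ(V)$.

We first show that $\mathrm{pa}(W)\subseteq\mathbf N(V)\cup\{V\}$ for $W\in\mathrm{ch}^\circ(V)$. Let $Z\ne V$ be a parent of $W$. If $Z\to W$ in $\mathcal G$, then $Z\to V$ in $\mathcal G$ by (G). Otherwise $Z$, $V$ and $W$ lie in one component. Then $Z\to W\leftarrow V$ is not a v-structure, so $Z$ and $V$ are adjacent, and they are siblings by (G).

Let $T$ be the right-hand side of (3). By the above, $T$ is a linear combination of $V$ and $\mathbf N(V)$. It is uncorrelated with $\mathrm{pa}(V)$, and $\mathrm{Cov}(T,V)=1$. Now take the nodes $W\in\mathrm{ch}^\circ(V)$ in topological order. Each equals $\epsilon_w+\lambda_{wv}V$ plus a combination of members of $\mathbf N(V)$ that have already been treated. Hence $\mathrm{Cov}(T,W)=-\lambda_{wv}+\lambda_{wv}=0$. So $T$ is a multiple of $R_v$, and $\mathrm{Cov}(T,V)=1$ identifies the multiple as $k_v$.

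Finally, each member of $\mathbf N(V)$ is a combination of $\mathrm{pa}(V)$ and the errors occurring in (3). These errors do not include $\epsilon_x$, by (G), and they are uncorrelated with $\mathrm{pa}(V)$. Thus $U-\pi_v$ is orthogonal to $\mathbf N(V)$. ∎

**Proof of Proposition 4.** The residual of $X$ on $\mathbf P$ is $\epsilon_x$, so $F_c(\Sigma)=\mathrm{Cov}(Y-\sum_Vc_vR_v,\,U)$. We have $\mathrm{Cov}(Y,U)=\tau_{yx}$, and $\mathrm{Cov}(R_v,U)=0$ by (3). ∎

**Lemma 12.** *With $Q_c=Y-\tau_{yx}\epsilon_x-\sum_Vc_vR_v$,*
$$\psi_c=U\,(Q_c-\Pi_{\mathbf P}Q_c)+\sum_{V\in\mathbf I}c_vR_v\pi_v.\tag{4}$$

*Proof.* Let $A$ and $A'$ be the residuals of two variables on sets $\mathbf S$ and $\mathbf S'$. Differentiating the normal equations shows that $\mathrm{Cov}(A,A')$ has influence function
$$AA'-\mathrm{Cov}(A,A')-A\,\Pi_{\mathbf S}A'-A'\,\Pi_{\mathbf S'}A.$$
Apply this with $A'=\epsilon_x$ and $\mathbf S'=\mathbf P$, and use the quotient rule. The ratio $\mathrm{Cov}(Y,\epsilon_x)/\mathrm{Var}(\epsilon_x)$ has influence function $U(Y-\Pi_{\mathbf P}Y-\tau_{yx}\epsilon_x)$. The ratio $\mathrm{Cov}(R_v,\epsilon_x)/\mathrm{Var}(\epsilon_x)$ vanishes at $\Sigma$ and has influence function $U(R_v-\Pi_{\mathbf P}R_v)-R_v\Pi_{\mathbf N(V)}U$. Now use Lemma 11 and $\Pi_{\mathbf P}\epsilon_x=0$. ∎

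From here on the model is regular, and $C$ denotes constants that depend only on $\Delta$ and $\kappa$. Note that $\|\pi_v\|^2\le\|U\|^2\le\kappa$.

**Lemma 13.** *If $V$ and $W$ are siblings in $\mathcal G$ and $d(V),d(W)<r/2+1$, then $\|\pi_v-\pi_w\|\le C/\sqrt r$.*

*Proof.* Let $\mathbf K$ be the component of $V$ and $W$, and let $\mathbf A$ be the common parent set of its nodes in $\mathcal G$. By (G), $X\notin\mathbf K$.

*Case 1: $\mathbf A\neq\emptyset$.* All nodes of $\mathbf K$ are adjacent to a common node, so they lie in $\mathbf B_{r-1}$. Hence each $Z\in\mathbf K$ satisfies $\mathbf A\subseteq\mathrm{pa}(Z)\subseteq\mathbf A\cup\mathbf K$. The variables in $\mathbf K$ are therefore combinations of $\mathbf A$ and of the errors of $\mathbf K$. These errors are uncorrelated with $\mathbf A$ and with $U$. Thus $\pi_v=\Pi_{\mathbf A}U=\pi_w$.

*Case 2: $\mathbf A=\emptyset$.* We show that $\|\pi_w\|^2\le C/r$. The argument for $V$ is the same.

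Put $W_0=W$. Suppose that $W_i\in\mathbf K\cap\mathbf B_{r-1}$ has parents. They lie in $\mathbf K$, and they are pairwise adjacent because the edges of a v-structure are directed in $\mathcal G$. Let $W_{i+1}$ be the last of them in a topological order. Then $\mathrm{pa}(W_i)\subseteq\{W_{i+1}\}\cup\mathrm{pa}(W_{i+1})$. The error of $W_{i+1}$ is orthogonal to $U$ and to $\mathrm{pa}(W_{i+1})$, so
$$\|\pi_{w_i}\|\le\|\pi_{w_{i+1}}\|.$$
If this sequence reaches a node without parents, then $\pi_w=0$. Otherwise it contains at least $r/4$ distinct nodes of $\mathbf B_{r-1}$, because $d(W_i)<r/2+1+i$. By (R),
$$\frac r4\|\pi_w\|^2\le\sum_{Z\in\mathbf B_{r-1}}\|\pi_z\|^2\le\kappa\Delta\sum_{Z\in\mathbf B_r}\mathrm{Cov}(Z,U)^2\le\kappa^2\Delta\|U\|^2\le C.\qquad∎$$

**Proof of Proposition 5.** We exhibit a suitable $c$. Define the cut-off $\phi_v=\max\{0,1-2d(V)/r\}$. It satisfies $\phi_x=\phi_y=1$, and $|\phi_v-\phi_w|\le2/r$ for adjacent nodes. Put $m_x=0$, and for the other nodes of $\mathbf B_r$ put
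$$m_v=\mathrm{Cov}\big(V-\Pi_{\mathrm{pa}(V,\mathcal G)}V,\;Y\big).$$
Let $\theta_v=\phi_vm_v$, which vanishes outside $\mathbf I$, and choose $c_v=k_v\theta_v$.

The vector $(\mathrm{Cov}(V,Y))_{V\in\mathbf B_r}$ has norm at most $\kappa$. By (R) and the degree bound, $\|m\|\le C$ and $\|c\|\le C$. Also $\sum_V\sigma_v^2\tau_{yv}^2=\mathrm{Var}(Y)\le\kappa$, so that $\sum_{V\in\mathbf B_r}\tau_{yv}^2\le\kappa^2$ and $\mathcal V^*\le\kappa^2$.

*Step 1: the residuals reproduce the nearby errors.* By (3),
$$\sum_Vc_vR_v=\sum_{W\in\mathbf B_r}\omega_w\frac{\epsilon_w}{\sigma_w^2},\qquad\omega_w=\theta_w-\sum_{V\in\mathrm{pa}^\circ(W)}\lambda_{wv}\theta_v .$$
We have $\omega_x=0$. If $d(W)\ge r/2+1$, then $\omega_w=\phi_w=0$.

For the remaining $W$, we have $\mathrm{pa}(W)=\mathrm{pa}(W,\mathcal G)\cup\mathrm{pa}^\circ(W)$. In the structural equation of $W$, replace each term by its residual on $\mathrm{pa}(W,\mathcal G)$, and take the covariance with $Y$. By (G), this gives
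$$m_w-\sum_{V\in\mathrm{pa}^\circ(W)}\lambda_{wv}m_v=\mathrm{Cov}(\epsilon_w,Y)=\sigma_w^2\tau_{yw}.$$
Hence
$$\omega_w=\phi_w\sigma_w^2\tau_{yw}+\sum_{V\in\mathrm{pa}^\circ(W)}\lambda_{wv}m_v(\phi_w-\phi_v),$$
and therefore
$$\sum_{W\in\mathbf B_r\setminus\{X\}}\big(\omega_w-\phi_w\sigma_w^2\tau_{yw}\big)^2\le C/r^2.\tag{5}$$

*Step 2: the nearby errors account for the outcome.* Substitute $\epsilon_w=W-\sum_Z\lambda_{wz}Z$, and use $\tau_{yz}=1\{Z=Y\}+\sum_{W\in\mathrm{ch}(Z)}\lambda_{wz}\tau_{yw}$. This yields
$$\sum_W\phi_w\tau_{yw}\epsilon_w=Y+\sum_ZZ\sum_{W\in\mathrm{ch}(Z)}\lambda_{wz}\tau_{yw}(\phi_z-\phi_w).$$
Only nodes of $\mathbf B_r$ contribute to the last sum, and its coefficient vector has norm at most $C/r$. By (R), the sum has $L^2$ norm at most $C/r$.

The term $W=X$ on the left is $\tau_{yx}\epsilon_x$. Together with (5), this shows that $\|Q_c\|\le C/r$. For centred jointly Gaussian variables, $\|AA'\|\le\sqrt3\,\|A\|\,\|A'\|$. So the first term of (4) has norm at most $C/r$.

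*Step 3: the second term of (4).* By (3), this term equals
$$\sum_{W\in\mathbf B_r}\frac{\epsilon_w}{\sigma_w^2}\Big\{\omega_w\pi_w+\sum_{V\in\mathrm{pa}^\circ(W)}\lambda_{wv}\theta_v(\pi_w-\pi_v)\Big\}.$$
Each bracket is a combination of proper ancestors of $W$, so (2) applies. By (5) and $0\le\phi_w\le1$, the terms $\omega_w\pi_w$ contribute a norm of at most $\sqrt{\mathcal V^*}+C/r$. By Lemma 13 and $\|\theta\|\le C$, the other terms contribute at most $C/\sqrt r$.

Altogether $\|\psi_c\|\le\sqrt{\mathcal V^*}+C/\sqrt r$. Since $\mathcal V^*\le\kappa^2$ and $\|c\|\le C$, the claim follows. ∎

## Appendix C. Proofs for Section 4

**Proof of Theorem 7.** All statements below are for $n$ large enough, depending only on $r,\Delta,\kappa$ and the sequence $p_n$. In particular, $k\ge\Delta^2$.

*Step 1: concentration.* For an observed variable $V$ and an observed set $\mathbf S\not\ni V$, the ratio of the residual sum of squares to $\mathrm{Var}(V\mid\mathbf S)$ has a $\chi^2_{n-|\mathbf S|}$ distribution. This holds whatever the graph is. Let $\mathcal E$ be the event that, for all such $V$ and $\mathbf S$ with $|\mathbf S|\le k$, the logarithms of the sample and population conditional variances differ by at most $t/4$.

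Since $k/n=o(t)$, chi-squared tail bounds give
$$\Pr(\mathcal E^c)\le2(k+1)p^{k+1}e^{-c_1nt^2}$$
for an absolute constant $c_1>0$. This tends to zero, because $nt^2=n\delta\to\infty$ and $k\log(np)=O(n\delta^{3/2})$.

We have $I(V,W\mid\mathbf S)=\log\mathrm{Var}(V\mid\mathbf S)-\log\mathrm{Var}(V\mid\mathbf S,W)$. So on $\mathcal E$, $|\hat I-I|\le t/2$ whenever $|\mathbf S|<k$. Note also that $I\ge\rho^2$ and $\gamma_r^2\ge t^{1/2}$.

*Step 2: Markov blankets.* We work on $\mathcal E$. Let $V\in\mathbf B_r$, and let $\beta$ be the coefficient vector of the regression of $V$ on $\mathrm{mb}(V)$. The margin with $\mathbf S=\mathrm{mb}(V)\setminus\{W\}$, together with (R), gives $|\beta_w|\ge\gamma_r/\kappa$ for every $W\in\mathrm{mb}(V)$.

Let $\mathbf S\not\ni V$ be any set such that $\mathbf A=\mathrm{mb}(V)\setminus\mathbf S$ is non-empty. Then $\mathrm{Cov}(\mathbf A,V\mid\mathbf S)=\Sigma_{\mathbf{AA}\cdot\mathbf S}\,\beta_{\mathbf A}$, which has norm at least $\gamma_r/\kappa^2$. Hence some $W\in\mathbf A$ satisfies
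$$I(V,W\mid\mathbf S)\ge\gamma_r^2/(\kappa^6\Delta^2)\ge c_2t^{1/2},\qquad c_2=\kappa^{-6}\Delta^{-2}.\tag{6}$$

As long as a member of $\mathrm{mb}(V)$ is missing, each forward step therefore lowers $\log\mathrm{Var}(V\mid\mathbf S)$ by at least $c_2t^{1/2}-t$. By (R), the total decrease is at most $2\log\kappa$. So $\mathbf S\supseteq\mathrm{mb}(V)$ after $O(t^{-1/2})$ steps, which is fewer than $k$.

In the final selection, $I(V,W\mid\mathbf S\setminus\{W\})=0$ for $W\notin\mathrm{mb}(V)$. For $W\in\mathrm{mb}(V)$, inequality (6) applies to $\mathbf S\setminus\{W\}$, with $\mathbf A=\{W\}$. Thus $\mathbf M(V)=\mathrm{mb}(V)$.

*Step 3: skeleton and v-structures.* If $W$ is not adjacent to $V$, then some subset of $\mathrm{mb}(V)\setminus\{W\}$ d-separates them. To see this, take the Markov blanket of $V$ in the subgraph induced on the ancestors of $\{V,W\}$. It does not contain $W$, since a common child of $V$ and $W$ is an ancestor of neither.

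For this separating set, $\hat I\le t/2$. For an adjacent pair, the margin gives $\hat I>t$ for all the sets tested. So step 3 of the algorithm is correct.

Consider a triple in step 4. If $Z$ is a non-collider, the separating set must contain $Z$, and the triple is not marked. If $Z$ is a collider, the margin applies to every set tested, and the triple is marked.

By induction on the distance, the algorithm processes exactly $\mathbf B_r$ and finds the skeleton and v-structures of $\mathcal D_r$. It uses $O(kp)$ regressions per node, and $|\mathbf B_r|$ is bounded. This proves (a).

*Step 4: inference.* The skeleton, the v-structures, $\Sigma$ and regularity are shared by all members of $[\mathcal D]$. Hence Propositions 1, 4 and 5 apply to $\mathcal D'$.

On $\mathcal E$, the output for $\mathbf P$ equals the statistic computed from the true $\mathcal G_{\mathbf P}$, so it suffices to study that statistic. Up to relabelling, there are finitely many possibilities for $(\mathcal G_{\mathbf P},X,Y)$. The covariance matrix of $\mathbf B_r$ ranges over a compact set of positive definite matrices. The penalised criterion is a strictly convex quadratic in $c$, so its minimiser $c(\Sigma)$ is a smooth function of $\Sigma$.

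By Proposition 4, $F_c(\Sigma)$ does not depend on $c$. The estimation of $c$ therefore has no first-order effect, and a Taylor expansion gives, uniformly,
$$\sqrt n(\hat\tau_{\mathbf P}-\tau_{yx})=\frac1{\sqrt n}\sum_{i=1}^n\psi_{c(\Sigma),i}+o_P(1),\qquad\hat{\mathcal V}_{\mathbf P}=\mathcal V_{c(\Sigma)}(\Sigma)+\frac1r+o_P(1).$$

Here $\psi_{c(\Sigma)}$ is a centred Gaussian quadratic form with bounded coefficients. Every sequence of models has a subsequence along which $\mathcal V_{c(\Sigma)}(\Sigma)$ converges, say to $v_0\ge0$. Along it, $\sqrt n(\hat\tau_{\mathbf P}-\tau_{yx})$ converges in law to $N(0,v_0)$, and $\hat{\mathcal V}_{\mathbf P}$ converges in probability to $v_0+1/r$. This proves (b).

Propositions 1, 4 and 5 give
$$0\le\|\psi_{c(\Sigma)}-\psi^*\|^2=\mathcal V_{c(\Sigma)}(\Sigma)-\mathcal V^*\le C/\sqrt r .$$
This proves (c), with $\xi_n=n^{-1/2}\sum_i(\psi_{c(\Sigma),i}-\psi_i^*)$ and a larger $C$. ∎

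**Proof of Proposition 8.** We may assume that the model is regular for some weights. Then the degree bound holds, and $\sigma_v^2\ge1/\kappa$ on $\mathbf B_{r+2}$.

Fix one of the at most $|\mathbf B_r|\Delta^22^{\Delta^2}$ triples $(V,W,\mathbf S)$ in Definition 6. If $V$ and $W$ are adjacent, let $\mathbf T=\{V,W\}$. Otherwise let $\mathbf T=\{V,W,Z\}$, where $Z\in\mathbf S$ is a common child.

Condition on the weights of all edges that have no endpoint in $\mathbf T$. There remain $m\le3\Delta$ weights. As a function of these, let
$$f=\det\Sigma_{(V,\mathbf S),(W,\mathbf S)},$$
the minor with rows $V,\mathbf S$ and columns $W,\mathbf S$. Each entry of $\Sigma$ has degree at most two in each weight. So $f$ is a polynomial of degree at most $q=6\Delta^3$.

Evaluate $f$ at the point where the one or two edges within $\mathbf T$ have weight $1$, and the other remaining weights are $0$. There, $\mathbf T$ is independent of all other variables.

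- In the adjacent case, $f=\mathrm{Cov}(V,W)\det\Sigma_{\mathbf{SS}}$, and $\mathrm{Cov}(V,W)$ equals $\sigma_v^2$ or $\sigma_w^2$.
- In the other case, $f=-\sigma_v^2\sigma_w^2\det\Sigma_{\mathbf S'\mathbf S'}$, where $\mathbf S'=\mathbf S\setminus\{Z\}$.

For any weights, a principal minor of $\Sigma$ is at least the product of the corresponding error variances, as one sees by conditioning successively in topological order. Hence
$$\sup_{[-b,b]^m}|f|\ge\kappa^{-\Delta^2},$$
whatever the weights on which we conditioned.

For regular weights,
$$|\rho(V,W\mid\mathbf S)|=\frac{|f|}{\big(\det\Sigma_{(V,\mathbf S),(V,\mathbf S)}\,\det\Sigma_{(W,\mathbf S),(W,\mathbf S)}\big)^{1/2}}\ge\kappa^{-\Delta^2}|f|.$$
So $|\rho|<\gamma$ implies $|f|<\gamma\kappa^{\Delta^2}$. By (1), this event has conditional probability at most $4m(2bL)^m(\gamma\kappa^{2\Delta^2})^{1/q}$. Since $2bL\ge1$, a union bound over the triples completes the proof. ∎

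**Proof of Theorem 9.** For fixed $r$, let the exceptional set consist of the weights for which the model is regular and $\gamma_r<\delta^{1/8}$. By Proposition 8, its probability tends to zero uniformly. Outside it, Theorem 7 applies.

Choose integers $n_8<n_9<\cdots$ such that the following holds for radius $r$ and all $n\ge n_r$:

- the probability of the exceptional set is at most $1/r$;
- the $o(1)$ terms and failure probabilities in Theorem 7 are at most $1/r$;
- the $o_P(1)$ term in Theorem 7 exceeds $1/r$ in absolute value with probability at most $1/r$.

Put $r_n=\max\{r:n_r\le n\}$ and $\eta_n=1/r_n$. The constant $C$ in Theorem 7 does not depend on $r$, so $Cr_n^{-1/2}\to0$. ∎

**Proof of Proposition 10.** (a) Consider one pair. The Kullback–Leibler divergence of the $n$ observations under weight $\lambda$ from those under no edge is $n\lambda^2/2$. For $|\lambda|\le n^{-1/2}$, Pinsker's inequality bounds the total variation distance by $1/2$. Such weights have probability $n^{-1/2}$. The Bayes error for the presence of the edge is therefore at least $1/(4\sqrt n)$. The pairs are independent both before and after the data are seen, which gives the bound.

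(b) Under $P_0$, let $X,Z_1,\dots,Z_{p-2}$ be independent standard normal variables, and let $Y=X+\epsilon_y$ with $\sigma_y^2=1$. The possible effects are $0$ and $1$.

For small $a>0$, define $P_j$ by keeping the $Z_i$ as they are and putting
$$X=aZ_j+\epsilon_x,\qquad Y=(1-a^2)X+aZ_j+\epsilon_y,\qquad\sigma_x^2=1-a^2,\qquad\sigma_y^2=1-a^2+a^4 .$$
The effect is $\tau_1=1-a^2$, and $(X,Y)$ has the same law as under $P_0$. The covariances among $X,Y,Z_j$ are non-zero. So are the three partial covariances given the third variable, which equal $a^3/2$, $a(1-a^2)$ and $(1-a^2)^2$. Hence all the models are regular and have a positive constant margin.

Let $L_j$ be the likelihood ratio of $P_j$ to $P_0$ for the $n$ observations. Under $P_0$, given the data on $(X,Y)$, the $L_j$ are independent with mean one. Also $\mathrm E_0L_j^2=(1+\chi_a)^n$, where $\chi_a$ is the chi-squared divergence for one observation, and $\chi_a\to0$ as $a\to0$.

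Fix $a$ with $\log(1+\chi_a)<c_0$. The average of the $L_j$ then has variance at most $(1+\chi_a)^n/(p-2)$, which tends to zero. So the total variation distance between $P_0$ and the uniform mixture of the $P_j$ tends to zero. Under the mixture, the confidence set contains $\tau_1$ with probability at least $1-\alpha$, and the claim follows. ∎
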